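\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the embedding of $d^k$ into bmo]{An elementary proof of the embedding of the spaces $d^k$ into bmo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Butaev's theorem that the non-homogeneous Van Schaftingen spaces $d^k(\mathbb{R}^n)$ embed into $bmo(\mathbb{R}^n)$. It uses cosine series on a cube and integration by parts in place of the theory of Hardy spaces. The same proof applies on every open subset of $\mathbb{R}^n$, with the constant $9n^2$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, a cube is an open cube in $\mathbb{R}^n$ whose edges have the coordinate directions. We write $\ell(Q)$ for the side length of a cube $Q$, $|Q|$ for its volume, and
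\[
f_Q=\frac{1}{|Q|}\int_Q f\,dx, \qquad
\|f\|_{2,Q}=\left(\frac{1}{|Q|}\int_Q |f|^2\,dx\right)^{1/2}.
\]

The space $\mathrm{BMO}$ of John and Nirenberg \cite{JN} consists of the locally integrable functions for which $\|f\|_{\mathrm{BMO}}:=\sup_Q |Q|^{-1}\int_Q|f-f_Q|$ is finite. Its local version is due to Goldberg \cite{Goldberg}.

\begin{definition}
The space $bmo(\mathbb{R}^n)$ is the set of $f\in L^1_{loc}(\mathbb{R}^n)$ with finite norm
\[
\|f\|_{bmo}:=\sup_{\ell(Q)\leq 1}\frac{1}{|Q|}\int_Q|f-f_Q|\,dx+\sup_{\ell(Q)\geq 1}\frac{1}{|Q|}\int_Q|f|\,dx.
\]
\end{definition}

Starting from an estimate of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS06} studied the spaces $D_k$ of distributions that act boundedly on the coefficients of closed $L^1$ forms of degree $k$, and proved that $D_k\subset \mathrm{BMO}$. Butaev \cite{Butaev} introduced their non-homogeneous counterparts. For a form $\Phi=\sum_I\phi_I\,dx^I$, let $\|\Phi\|_1=\sum_I\|\phi_I\|_{L^1}$.

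\begin{definition}
\label{def_dk}
Let $\Omega\subset\mathbb{R}^n$ be open and $1\leq k\leq n$. The space $d^k(\Omega)$ consists of the $u\in\mathcal{D}'(\Omega)$ for which there is $A\geq 0$ such that
\[
\max_I|u(\phi_I)|\leq A\left(\|\Phi\|_1+\|d\Phi\|_1\right)
\]
for every $k$-form $\Phi=\sum_I\phi_I\,dx^I$ with coefficients in $\mathcal{D}(\Omega)=C_c^\infty(\Omega)$. The least such $A$ is $\|u\|_{d^k(\Omega)}$. Requiring the inequality only when $d\Phi=0$ defines $D_k(\Omega)$ and $\|u\|_{D_k(\Omega)}$.
\end{definition}

After fixing some notation in Section 2, we give in Section 3 a new proof of the main theorem of \cite{Butaev} (Theorem 1.4 there).

\begin{theorem}[Butaev]
\label{main_thm}
For $1\leq k\leq n$, every $u\in d^k(\mathbb{R}^n)$ is a function in $bmo(\mathbb{R}^n)$, and
\[
\|u\|_{bmo}\leq C\|u\|_{d^k},
\]
where $C$ depends only on $n$.
\end{theorem}

For $n\geq2$ one has $W^{1,n}\subset d^{n-1}$ by \cite{VS04}, so the theorem sharpens the inclusion $W^{1,n}\subset bmo$.

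Butaev also proved a version for bounded Lipschitz domains \cite[Theorem 1.7]{Butaev}, which settled a conjecture from \cite{VS06}. In Section 4, we observe that our proof covers this version too, with no assumption on the domain (see Definition \ref{def_bmor} for $bmo_r$).

\begin{theorem}
\label{thm_open}
For every open $\Omega\subset\mathbb{R}^n$ and $1\leq k\leq n$, every $u\in d^k(\Omega)$ is a function in $bmo_r(\Omega)$, and
\[
\|u\|_{bmo_r(\Omega)}\leq C\|u\|_{d^k(\Omega)},
\]
where $C$ depends only on $n$.
\end{theorem}

The proof of Theorem \ref{main_thm} in \cite{Butaev}, which adapts that of \cite{VS06}, rests on two theorems of Goldberg: $bmo$ is the dual of the local Hardy space $h^1$, and pseudo-differential operators of order zero are bounded on $h^1$. On Lipschitz domains a separate argument is given. It combines duality, the atomic decomposition, and the solvability of $\operatorname{div}F=f$ in $W^{1,2}_0(Q;\mathbb{R}^n)$ for $f\in L^2(Q)$ of mean zero. The last fact is a consequence of the Ne\v{c}as inequality (see \cite[Lemma 10]{ART}). We use none of these results.

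From \cite{VS06,Butaev} we keep the idea of writing a test function as $\operatorname{div}F$ and applying $u$ to the closed forms $dF_i$. The simplification comes from the observation that \emph{only the normal component of $F$ has to vanish on $\partial Q$}. When $F$ is extended by zero, the jumps of its tangential components do not contribute to the divergence. They do contribute to $dF_i$, but this is harmless because $dF_i$ is measured in $L^1$. We may therefore take $F=\nabla v$, where $v$ solves the Neumann problem on $Q$, and for a cosine polynomial this solution is an explicit finite sum.

The tools themselves are classical, namely separation of variables and the estimate for the variation of a function extended by zero (see \cite[Chapter 5]{EG}; the case we need is proved below). Deriving a BMO bound with a domain-independent constant from an $L^2$ bound on each cube is also a known device. It is used for Korn's inequality by D.~E.~Spector and S.~J.~Spector \cite{SS}.

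\section{Preliminaries}
We take functions and distributions to be real-valued. The complex case follows by treating real and imaginary parts separately, which at most doubles the constants. We write $\chi_Q$ for the characteristic function of $Q$, and $\|\nabla\varphi\|_1=\sum_j\|\partial_j\varphi\|_{1}$.

\subsection{Mollifiers}
Fix an even function $\eta\geq0$ in $\mathcal{D}(\mathbb{R}^n)$, supported in the unit ball, with $\int\eta=1$. Let $\eta_\epsilon(x)=\epsilon^{-n}\eta(x/\epsilon)$. For a distribution $u$, the functions $u_\epsilon=\eta_\epsilon*u$ are smooth and tend to $u$ in $\mathcal{D}'$. For bounded measurable $h$ with compact support,
\begin{equation}
\label{eq_moll}
\int u_\epsilon h\,dx=u(\eta_\epsilon*h).
\end{equation}

\subsection{Cosine series}
On $Q=(0,\ell)^n$, the functions
\[
e_\xi(x)=\prod_{j=1}^n\cos(\xi_jx_j),\qquad \xi\in\frac{\pi}{\ell}\,\{0,1,2,\dots\}^n,
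\]
form a complete orthogonal system in $L^2(Q)$, and $\Delta e_\xi=-|\xi|^2e_\xi$. The derivative $\partial^\alpha e_\xi$ is $\pm\xi^\alpha$ times the same product with the $j$-th cosine replaced by a sine whenever $\alpha_j$ is odd. On $(0,\ell)$, the sines with frequencies $\pi/\ell,2\pi/\ell,\dots$ are orthogonal and have the same norms as the corresponding cosines. Hence, for finite sums,
\begin{equation}
\label{eq_parseval}
\Big\|\partial^\alpha\sum_\xi c_\xi e_\xi\Big\|_{2,Q}^2=\sum_\xi \xi^{2\alpha}c_\xi^2\,\|e_\xi\|_{2,Q}^2.
\end{equation}

\section{$d^k$ spaces on $\mathbb{R}^n$}
We prove Theorem \ref{main_thm} in the following more precise form.

\begin{theorem}
\label{thm_cubes}
Let $1\leq k\leq n$, $u\in d^k(\mathbb{R}^n)$ and $A=\|u\|_{d^k}$. Then $u\in L^2_{loc}(\mathbb{R}^n)$, and for every cube $Q$,
\begin{equation}
\label{eq_main}
|u_Q|\leq\Big(1+\frac{2n}{\ell(Q)}\Big)A,\qquad \|u-u_Q\|_{2,Q}\leq 3n^2A.
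\end{equation}
Consequently, $\|u\|_{bmo}\leq 9n^2A$.
\end{theorem}

Our test functions are supplied by one lemma.

\begin{lem}
\label{lem_cut}
Let $Q=(0,\ell)^n$, $g\in C^\infty(\mathbb{R}^n)$ and $\varphi=\eta_\epsilon*(\chi_Qg)$. Then for every $j$,
\[
\|\partial_j\varphi\|_1\leq 2\int_Q\Big(|\partial_jg|+\frac{|g|}{\ell}\Big)dx.
\]
If $g$ vanishes on the faces $x_i=0$ and $x_i=\ell$, then $\partial_i\varphi=\eta_\epsilon*(\chi_Q\partial_ig)$.
\end{lem}

\begin{proof}
Let $S_j$ be the union of the faces $x_j=0$ and $x_j=\ell$, and let $\nu_j$ equal $-1$ on the first and $1$ on the second. Integration by parts gives
\[
\partial_j\varphi(x)=\int_Q\eta_\epsilon(x-y)\,\partial_jg(y)\,dy-\int_{S_j}\eta_\epsilon(x-y)\,g(y)\,\nu_j(y)\,d\sigma(y).
\]
This proves the second assertion and shows that
\[
\|\partial_j\varphi\|_1\leq\int_Q|\partial_jg|\,dx+\int_{S_j}|g|\,d\sigma.
\]
A smooth function $h$ of one variable satisfies $|h(0)|+|h(\ell)|\leq 2|h(t)|+\int_0^\ell|h'|$ for all $t\in(0,\ell)$. Apply this to $g$ as a function of $x_j$, average over $t$, and integrate in the other variables. The result is $\int_{S_j}|g|\leq\frac2\ell\int_Q|g|+\int_Q|\partial_jg|$, which gives the first assertion.
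\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cubes}]
\textit{Step 1: Two scalar inequalities.}
Let $\varphi\in\mathcal{D}(\mathbb{R}^n)$ and $1\leq i\leq n$. Choose a set $J$ of $k-1$ indices different from $i$ (if $k=1$, then $dx^J=1$). Definition \ref{def_dk}, applied to the form $\varphi\,dx^i\wedge dx^J$ and to the closed form $d\varphi\wedge dx^J$, gives
\begin{align}
|u(\varphi)|&\leq A\left(\|\varphi\|_1+\|\nabla\varphi\|_1\right),\label{eq_a}\\
|u(\partial_i\varphi)|&\leq A\,\|\nabla\varphi\|_1.\label{eq_b}
\end{align}
In the next two steps we prove \eqref{eq_main} with the smooth function $w=u_\epsilon$ in place of $u$. After a translation, $Q=(0,\ell)^n$.

\smallskip
\textit{Step 2: The mean.}
By \eqref{eq_moll}, \eqref{eq_a} and Lemma \ref{lem_cut} with $g=1$,
\[
\Big|\int_Qw\,dx\Big|=|u(\eta_\epsilon*\chi_Q)|\leq A\Big(1+\frac{2n}{\ell}\Big)|Q|.
\]

\smallskip
\textit{Step 3: The oscillation.}
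Expand $w-w_Q=\sum_{\xi\neq0}a_\xi e_\xi$ in $L^2(Q)$. For $N>0$ put
\[
f=\sum_{0<|\xi|\leq N}a_\xi e_\xi,\qquad v=-\sum_{0<|\xi|\leq N}\frac{a_\xi}{|\xi|^2}\,e_\xi .
\]
Then $\Delta v=f$. Since $|\xi_i\xi_j|\leq|\xi|^2$ and $|\xi|\geq\pi/\ell$, formula \eqref{eq_parseval} yields
\[
\|\partial_j\partial_iv\|_{2,Q}\leq\|f\|_{2,Q},\qquad \|\partial_iv\|_{2,Q}\leq\frac{\ell}{\pi}\|f\|_{2,Q}.
\]
Every term of $\partial_iv$ contains the factor $\sin(\xi_ix_i)$, so $\partial_iv$ vanishes on the faces $x_i=0$ and $x_i=\ell$. By Lemma \ref{lem_cut} and the Cauchy--Schwarz inequality, the test functions $\varphi_i=\eta_\epsilon*(\chi_Q\partial_iv)$ satisfy
\[
\sum_{i=1}^n\partial_i\varphi_i=\eta_\epsilon*(\chi_Qf),\qquad
\|\partial_j\varphi_i\|_1\leq\Big(2+\frac2\pi\Big)|Q|\,\|f\|_{2,Q}.
\]
Using orthogonality, \eqref{eq_moll} and \eqref{eq_b}, in this order, we get
\[
|Q|\,\|f\|_{2,Q}^2=\int_Qwf\,dx=\sum_{i=1}^nu(\partial_i\varphi_i)\leq 3n^2A\,|Q|\,\|f\|_{2,Q}.
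\]
Thus $\|f\|_{2,Q}\leq3n^2A$. Letting $N\to\infty$ gives $\|w-w_Q\|_{2,Q}\leq3n^2A$.

\smallskip
\textit{Step 4: Conclusion.}
By Steps 2 and 3, the family $u_\epsilon$ is bounded in $L^2(Q)$ for every cube $Q$. As it tends to $u$ in $\mathcal{D}'$, weak compactness shows that $u\in L^2_{loc}$. But then $u_\epsilon\to u$ in $L^2_{loc}$, and \eqref{eq_main} follows.

By the Cauchy--Schwarz inequality, the first supremum in $\|u\|_{bmo}$ is at most $3n^2A$, and the second is at most $(3n^2+1+2n)A\leq6n^2A$.
\end{proof}

The proof also yields the homogeneous embedding of \cite{VS06}.

\begin{cor}[Van Schaftingen]
For $1\leq k\leq n$, every $u\in D_k(\mathbb{R}^n)$ belongs to $\mathrm{BMO}$, and $\|u\|_{\mathrm{BMO}}\leq3n^2\|u\|_{D_k}$.
\end{cor}

\begin{proof}
Inequality \eqref{eq_b} came from a closed form, so it holds with $A=\|u\|_{D_k}$, and so does Step 3. To replace Step 2, fix $\psi\in\mathcal{D}(Q)$ with $\int\psi=1$. Then
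\[
(u_\epsilon)_Q=\int u_\epsilon\psi\,dx-\int\big(u_\epsilon-(u_\epsilon)_Q\big)\psi\,dx
\]
stays bounded as $\epsilon\to0$, because the first integral tends to $u(\psi)$ and the second is bounded by Step 3. The argument of Step 4 now gives $u\in L^2_{loc}$ and the second inequality in \eqref{eq_main}.
\end{proof}

\section{$d^k$ spaces on open sets}
Let $\Omega$ be any open subset of $\mathbb{R}^n$. We use the norm that \cite{Butaev}, following \cite{CDS}, uses on Lipschitz domains.

\begin{definition}
\label{def_bmor}
The space $bmo_r(\Omega)$ is the set of $f\in L^1_{loc}(\Omega)$ with finite norm
\[
\|f\|_{bmo_r(\Omega)}:=\sup_{\substack{Q\subset\Omega\\ \ell(Q)\leq 1}}\frac{1}{|Q|}\int_Q|f-f_Q|\,dx+\sup_{\substack{Q\subset\Omega\\ \ell(Q)>1}}\frac{1}{|Q|}\int_Q|f|\,dx,
\]
where an empty supremum is zero.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm_open}]
Let $A=\|u\|_{d^k(\Omega)}$. Step 1 gives \eqref{eq_a} and \eqref{eq_b} for $\varphi\in\mathcal{D}(\Omega)$. If $\overline{Q}\subset\Omega$ and $\epsilon<\operatorname{dist}(\overline{Q},\mathbb{R}^n\setminus\Omega)$, then $u_\epsilon$ is defined near $\overline{Q}$, and the test functions of Steps 2 and 3 lie in $\mathcal{D}(\Omega)$. The proof of Theorem \ref{thm_cubes} therefore shows that $u\in L^2_{loc}(\Omega)$ and that \eqref{eq_main} holds for every such cube.

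An arbitrary cube $Q\subset\Omega$ is an increasing union of concentric cubes $Q_m$ with $\overline{Q_m}\subset\Omega$. By \eqref{eq_main}, the integrals $\int_{Q_m}u^2$ are bounded, so $u\in L^2(Q)$ by monotone convergence. Letting $m\to\infty$ gives \eqref{eq_main} for $Q$. As in Step 4, we conclude that $\|u\|_{bmo_r(\Omega)}\leq9n^2A$.
\end{proof}

\end{document}
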